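\documentclass[secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bz}{{\bf z}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}

\title{Newtonian and relativistic cosmology beyond linear order:\\ fluids with relativistic pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservation, Euler and Poisson equations of a fluid with relativistic pressure are known to agree with General Relativity at first order in the perturbations. We prove that, for subsonic motion on scales much smaller than the Hubble radius, the agreement holds with no restriction on the amplitude. The equation of state is any fixed one with positive speed of sound, and the flow may have vorticity and a large density contrast. In this regime the pressure becomes uniform, the inertia is $\epsilon+p$, and the expansion follows from a Newtonian Lagrangian built with the mean energy density.

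More precisely, every smooth periodic solution of the resulting classical system is, on its whole compact time interval, the limit of exact solutions of the Einstein--Euler equations. The error is of second order in the ratio of the period to the Hubble radius, and the exact solutions have an asymptotic expansion to all orders in this ratio. To our knowledge, all previous rigorous Newtonian limits require $p/\epsilon\to0$.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of McCrea and Milne \cite{Milne} that Newtonian mechanics gives the correct expansion law for a universe of dust (see also \cite{Peebles}). Pressure is harder to include, since in General Relativity it contributes to both inertia and weight. McCrea \cite{McCrea} and Harrison \cite{Harrison} put these effects into classical hydrodynamics by hand, and their conservation equation was later amended in \cite{Lima}. Recently de Haro \cite{Haro} obtained the Friedmann equations from a Newtonian Lagrangian and the first law of thermodynamics. He also proposed conservation, Euler and Poisson equations for a perfect fluid with arbitrary pressure. These equations are nonlinear, but their agreement with Einstein's equations was established only at first order in the perturbations. The same is true of the later version in \cite{HEP}.

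Two kinds of results go beyond first order. Hwang and Noh \cite{HN} obtained nonlinear Newtonian equations with relativistic pressure by discarding, in Einstein's equations, the terms that are small for weak fields inside the horizon (see also \cite{HN2}). Their derivation is formal: it neither produces exact solutions nor bounds the error. There are also theorems on the Newtonian limit, beginning with \cite{Rendall,Oliynyk07}. The closest to ours is due to Oliynyk \cite{Oliynyk10}, who constructed spatially periodic solutions of the Einstein--Euler equations with post-Newtonian expansions of any order. Larger scales and longer times are treated in \cite{Oliynyk15,LO}. In all these theorems $p/\epsilon$ tends to zero. Hence none of the pressure corrections survives in the limit, and the radiation era is excluded.

Here we prove a Newtonian limit in which the equation of state is held fixed, so that the pressure may be comparable to the energy density. The only small parameter is the ratio $\lambda$ of the size of the inhomogeneities to the Hubble radius. Sound crosses such an inhomogeneity many times in a Hubble time, and the fluid is in pressure equilibrium, as in the physical discussion of \cite{JF}. The limit is therefore a self-gravitating flow of zero Mach number, coupled to Friedmann equations that contain the pressure. Theorem~\ref{main} states that each smooth solution of this system is a limit of exact relativistic solutions. As a consequence, the three equations of \cite{Haro} hold in this regime at all orders in the amplitude.

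We first derive the classical system and state the theorem (Section~\ref{sec:eq}). We then recover its Friedmann equations from Newtonian mechanics and give examples (Section~\ref{sec:fr}). The proof occupies the last two parts: Section~\ref{sec:formal} constructs the corrections of all orders, and Section~\ref{sec:exact} shows that they approximate an exact solution. The general strategy comes from the theory of singular limits \cite{KM,BK}. Scaled derivatives have been used for non-isentropic flows in \cite{MS,Alazard}, and the subtraction of a Newtonian potential is an idea of \cite{Oliynyk07}. The additional difficulty here is that an error in the entropy acts on both the metric and the pressure with a coefficient $1/\lambda$. We control it with the conservation laws of the fluid.

\section{The three classical equations from General Relativity}\label{sec:eq}

We put $c=1$ and $\kappa=8\pi G$, use the signature $(-+++)$, and denote covariant derivatives by a semicolon. The state of the fluid is given by the pressure $p$ and by a variable $s$ that labels the adiabats, which we call the entropy. The particle density $n(p,s)>0$ and the energy density $\epsilon(p,s)$ are smooth functions on a product of open intervals, and we assume
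\begin{equation}\label{eos}
w\equiv\epsilon+p>0,\qquad K\equiv\frac{n}{\partial_pn}>0,\qquad \partial_p\epsilon=\frac wK .
\end{equation}
The last relation is the first law of thermodynamics at constant $s$. The squared speed of sound is $K/w$. A barotropic fluid is the case in which nothing depends on $s$.

For a unit four-velocity $U^\mu$, the Einstein--Euler equations are
\begin{equation}\label{einstein}
R_{\mu\nu}=S_{\mu\nu}\equiv\kappa\Big[wU_\mu U_\nu+\frac12(\epsilon-p)g_{\mu\nu}\Big]+\Lambda g_{\mu\nu},
\end{equation}
\begin{equation}\label{fluid}
U^\mu\partial_\mu s=0,\qquad \frac1KU^\mu\partial_\mu p+U^\mu{}_{;\mu}=0,\qquad wU^\nu U_{\mu;\nu}+\partial_\mu p+U_\mu U^\nu\partial_\nu p=0 .
\end{equation}
The last expression is orthogonal to $U^\mu$, so only its spatial components have to be imposed. Equations (\ref{fluid}) imply $T^{\mu\nu}{}_{;\nu}=0$ and, for every function $\chi$,
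\begin{equation}\label{casimir}
\big(n\chi(s)U^\mu\big)_{;\mu}=0 .
\end{equation}

We look for solutions with period $\lambda$ in the co-moving coordinates ${\bf q}$, keeping the Hubble time fixed. Thus ${\bf q}=\lambda{\bf x}$ with ${\bf x}\in\T^3=\R^3/\mathbb Z^3$. Tensor components always refer to the coordinates $(t,{\bf q})$. The symbols $\nabla$, $\Delta$ and $\av{\cdot}$ denote the Euclidean gradient, Laplacian and mean in ${\bf x}$, so that $\partial_i=\lambda^{-1}\nabla_i$. Writing $U^\mu=U^0(1,\bv)$, we set
\begin{equation}\label{ansatz}
g_{00}=b_{00}+\lambda^2f_{00},\qquad g_{ij}=b_{ij}+\lambda^2f_{ij},\qquad g_{0i}=\lambda(b_{0i}+\lambda^2f_{0i}),\qquad p=P+\lambda^2\Pi,\qquad \bv=\lambda\bu .
\end{equation}
Here $b$ and $P$ depend only on time, and $\av f=\av\Pi=0$. No smallness is imposed on $\bu$ or on the variation of $s$. We collect the unknowns in $\bz=(b,f,P,\Pi,\bu,s)$ and write $D=\partial_t+\bu\cdot\nabla$.

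With (\ref{ansatz}), the metric, its first and second derivatives, and the first derivatives of $p$ and $U^\mu$ are smooth functions of $\lambda$ and of the derivatives of $\bz$. So is $U^\mu\partial_\mu s$. Changing the sign of $\lambda$ at fixed $\bz$ amounts to the reflection ${\bf q}\to-{\bf q}$. Hence the equations with one spatial index are odd in $\lambda$, and the others are even. After dividing the former by $\lambda$, every equation has a Taylor series in $\lambda^2$. We now compute its first term. We keep $b$ general, with $N^2=-b_{00}$, because its variation is needed later.

\subsection{The first law}

We have $U^0=N^{-1}+O(\lambda^2)$ and $\sqrt{-g}\,U^0=\sqrt{\det b_{ij}}+O(\lambda^2)$. At $\lambda=0$ the first two equations in (\ref{fluid}) therefore become
\begin{equation}\label{L1}
Ds=0,\qquad \frac{\dot P}{K}+\partial_t\ln\sqrt{\det b_{ij}}+\nabla\cdot\bu=0,
\end{equation}
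where the thermodynamic functions are evaluated at $(P,s)$. For $b_{ij}=a^2\delta_{ij}$ and $H=\dot a/a$, these equations and (\ref{eos}) give
\begin{equation}\label{De}
D\epsilon=-w(3H+\nabla\cdot\bu),\qquad Dw=\dot P-w(3H+\nabla\cdot\bu).
\end{equation}

\subsection{The Euler equation}

The covariant velocity is $U_i=\lambda\zeta_i+O(\lambda^3)$, with $\zeta_i=(b_{ij}u^j+b_{0i})/N$. Using
$U^\nu U_{i;\nu}=U^\nu\partial_\nu U_i-\frac12U^\alpha U^\beta\partial_ig_{\alpha\beta}$,
the last equation in (\ref{fluid}), divided by $\lambda$, becomes
\begin{equation}\label{L2}
w\Big(\frac1ND\zeta_i-\frac{1}{2N^2}\nabla_if_{00}\Big)+\frac{\dot P}{N}\zeta_i+\nabla_i\Pi=0 .
\end{equation}

\subsection{The Poisson equation}

Let $\hat g=-dt^2+a^2(t)d{\bf q}^2$, and let $V_\mu=g_{\mu\nu}g^{\alpha\beta}(\Gamma^\nu_{\alpha\beta}-\hat\Gamma^\nu_{\alpha\beta})$. In the wave gauge $V_\mu=0$ \cite{FB}, Einstein's equations take the reduced form
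\begin{equation}\label{reduced}
R_{\mu\nu}-V_{(\mu;\nu)}=-\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}+Q_{\mu\nu}(t,g,\partial g)=S_{\mu\nu},
\end{equation}
where $Q$ is a polynomial of degree two in $\partial g$. Dividing the $0i$ components by $\lambda$ and putting $\lambda=0$, we get
\begin{equation}\label{L3}
\frac{1}{2N^2}\ddot b_{\mu\nu}-\frac12b^{jk}\nabla_j\nabla_kf_{\mu\nu}+\bar Q_{\mu\nu}(t,b,\dot b)+\bar r_{\mu\nu}=\bar S_{\mu\nu}.
\end{equation}
Here $b^{jk}$ is the inverse of $b_{jk}$, and $\bar r_{00}=\bar r_{ij}=0$. The term $\bar r_{0i}$ is a linear combination of $\nabla f_{00}$ and $\nabla f_{jk}$ with coefficients that depend only on $(t,b,\dot b)$. The sources are
\begin{equation}
\bar S_{00}=N^2\Big[\frac\kappa2(\epsilon+3P)-\Lambda\Big],\qquad
\bar S_{ij}=\Big[\frac\kappa2(\epsilon-P)+\Lambda\Big]b_{ij},\qquad
\bar S_{0i}=-\kappa wN\zeta_i+\Big[\frac\kappa2(\epsilon-P)+\Lambda\Big]b_{0i}.
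\end{equation}

Now take $b=\hat g$. The terms without $f$ on the left of (\ref{L3}) then form the Ricci tensor of $\hat g$. With $\bar\epsilon=\av\epsilon$, the mean of (\ref{L3}) is
\begin{equation}
-3\frac{\ddot a}a=\frac\kappa2(\bar\epsilon+3P)-\Lambda,\qquad \frac{\ddot a}a+2H^2=\frac\kappa2(\bar\epsilon-P)+\Lambda,\qquad \av{w\bu}=0 .
\end{equation}
The part with zero mean gives
\begin{equation}\label{f0}
f_{00}=-2\Phi,\qquad f_{ij}=-2a^2\Phi\,\delta_{ij},\qquad \Delta\Phi=\frac\kappa2a^2(\epsilon-\bar\epsilon),
\end{equation}
together with a Poisson equation that determines $f_{0i}$. Thus the metric takes the form of the Newtonian gauge at this order.

\subsection{The three classical equations beyond linear order}

Collecting these results, we arrive at the conservation, Euler and Poisson equations
\begin{equation}\label{N}
\left\{\begin{array}{l}
Ds=0,\qquad \dot P+K\,(3H+\nabla\cdot\bu)=0,\\[2mm]
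w\left[D(a^2\bu)+\nabla\Phi\right]+a^2\dot P\,\bu+\nabla\Pi=0,\\[2mm]
\Delta\Phi=4\pi Ga^2(\epsilon-\bar\epsilon),
\end{array}\right.
\end{equation}
where $\epsilon$, $w$ and $K$ are evaluated at $(P(t),s)$ and $\av\Phi=\av\Pi=0$. They are completed by
\begin{equation}\label{Fr}
H^2=\frac{8\pi G}3\bar\epsilon+\frac\Lambda3,\qquad \frac{\ddot a}a=-\frac{4\pi G}3(\bar\epsilon+3P)+\frac\Lambda3,\qquad \av{w\bu}=0 .
\end{equation}
The splitting of the pressure into $P$ and $\Pi$ is the one familiar from flows of zero Mach number \cite{MajdaSethian}. By (\ref{De}), the Euler equation can also be written as
\begin{equation}\label{mom}
\partial_t(a^5w\bu)+\nabla\cdot(a^5w\,\bu\otimes\bu)+a^3(w\nabla\Phi+\nabla\Pi)=0 .
\end{equation}
The Poisson equation gives $\av{w\nabla\Phi}=0$, so $\av{w\bu}=0$ is only a condition on the initial data.

From now on, $O(\lambda^r)$ denotes a bound in $C^k([0,T]\times\T^3)$ for every $k$ as $\lambda\to0$, with derivatives taken in $(t,{\bf x})$. A quantity is called \emph{negligible} if it is $O(\lambda^r)$ for every $r$.

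\begin{theorem}\label{main}
Let the equation of state satisfy (\ref{eos}), let $\Lambda\in\R$, and let $(a,P,s,\bu,\Pi,\Phi)$ be any smooth solution of (\ref{N})--(\ref{Fr}) on $[0,T]\times\T^3$ with $a>0$. Then, for every sufficiently small $\lambda>0$, the Einstein--Euler equations (\ref{einstein})--(\ref{fluid}) have a smooth solution $(g,p_\lambda,s_\lambda,\bv_\lambda)$ on the whole of $[0,T]\times\T^3$ such that
\begin{equation}\label{result}
\begin{gathered}
g_{00}=-(1+2\lambda^2\Phi)+\lambda^2c_{00}(t)+O(\lambda^4),\qquad g_{0i}=O(\lambda^3),\\
g_{ij}=a^2(1-2\lambda^2\Phi)\delta_{ij}+\lambda^2c_{ij}(t)+O(\lambda^4),\\
p_\lambda=P+\lambda^2\big(\Pi+c_p(t)\big)+O(\lambda^4),\qquad s_\lambda=s+O(\lambda^2),\qquad \lambda^{-1}\bv_\lambda=\bu+O(\lambda^2),
\end{gathered}
\end{equation}
for some smooth functions of time $c_{00}$, $c_{ij}$ and $c_p$. In particular $\epsilon_\lambda=\epsilon+O(\lambda^2)$. Moreover, $g_{00}$, $g_{ij}$, $g_{0i}/\lambda$, $p_\lambda$, $s_\lambda$ and $\bv_\lambda/\lambda$ have asymptotic expansions to all orders in powers of $\lambda^2$.
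\end{theorem}

To compare with \cite{Haro}, introduce the potential $\varphi=-\frac12(g_{00}-\av{g_{00}})$, the peculiar velocity $\tilde\bu=a\bv_\lambda$, and the operators $\tilde\nabla=a^{-1}\nabla_{\bf q}$ and $\tilde D=\partial_t+\tilde\bu\cdot\tilde\nabla$.

\begin{corollary}
For $\Lambda=0$, the exact solutions of Theorem~\ref{main} satisfy the three nonlinear equations of \cite{Haro} with relative error $O(\lambda^2)$:
\begin{equation}\label{haro}
\left\{\begin{array}{rcl}
\tilde D\epsilon_\lambda+w_\lambda\big[3(H-\dot\varphi)+\tilde\nabla\cdot\tilde\bu\big]&=&O(\lambda^2),\\[2mm]
\tilde D(w_\lambda\tilde\bu)+w_\lambda\big[4H\tilde\bu+(\tilde\nabla\cdot\tilde\bu)\tilde\bu+\tilde\nabla\varphi\big]+\tilde\nabla p_\lambda&=&O(\lambda^3),\\[2mm]
2\tilde\nabla^2\varphi+3(H^2-2H^2\varphi-2H\dot\varphi)-8\pi G\epsilon_\lambda&=&O(\lambda^2).
\end{array}\right.
\end{equation}
\end{corollary}

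\noindent\emph{Proof.} Insert (\ref{result}). The first line reduces to the first equation in (\ref{De}). By the second equation in (\ref{De}), the second line is $\lambda/a$ times the Euler equation in (\ref{N}), up to $O(\lambda^3)$. The third line is a combination of the Poisson equation and the first Friedmann equation. $\square$

\begin{remark}
The system (\ref{N})--(\ref{Fr}) is also necessary, whether or not the wave gauge is used. Suppose that a family of exact solutions has the form (\ref{ansatz}), with $\bz$ converging in $C^2$ and $b\to\hat g$. Equations (\ref{L1}) and (\ref{L2}) do not involve the gauge. The limit of $R_{00}$ is $-3\ddot a/a-\frac12a^{-2}\Delta f_{00}$, and the terms containing $f$ in the limits of $R_{ij}$ and $R_{0i}/\lambda$ have zero mean. This gives (\ref{N})--(\ref{Fr}) again.

In particular, the term $a^2\dot P\bu$, which is absent from \cite{Harrison,Lima}, cannot be dropped. On the other hand, $\epsilon$ and $\epsilon+3p$ lead to the same Poisson equation, because $p$ is uniform in the limit.
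\end{remark}

\section{Friedmann equations from Newtonian mechanics for an inhomogeneous fluid}\label{sec:fr}

The expansion law in (\ref{Fr}) can be solved before the flow is known. By (\ref{N}), the measure $a^3n\,d^3x$ is carried by the flow, and so is $s$. Hence the distribution $d\mathcal N(s)$ of the particles of one cell over the values of $s$ does not depend on time. The volume and the energy of the cell are
\begin{equation}\label{cell}
a^3=\int\frac{d\mathcal N(s)}{n(P,s)},\qquad a^3\bar\epsilon=\int\frac{\epsilon(P,s)}{n(P,s)}\,d\mathcal N(s).
\end{equation}
The first integral decreases strictly with $P$. Therefore $P$ and $\bar\epsilon$ are functions of $a$ alone. At constant $s$ we have $d(\epsilon/n)=-P\,d(1/n)$, and thus
\begin{equation}
d(a^3\bar\epsilon)=-P\,da^3\quad\Longrightarrow\quad \frac{d}{da}(a^2\bar\epsilon)=-a(\bar\epsilon+3P).
\end{equation}
It follows that the second Friedmann equation is the Euler--Lagrange equation of
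\begin{equation}
L_N(a,\dot a)=\frac{\dot a^2}2+\frac{4\pi G}3a^2\bar\epsilon(a)+\frac\Lambda6a^2,
\end{equation}
and that the first one states that the energy of $L_N$ vanishes. For $\Lambda=0$ this is the Lagrangian of \cite{Haro}, now valid for any density contrast. The inhomogeneities enter only through the effective equation of state (\ref{cell}), whose slope is
\begin{equation}
\frac{dP}{d\bar\epsilon}=\frac1{\av w\av{K^{-1}}}.
\end{equation}
This is Wood's formula for the speed of sound in a mixture \cite{Wood}, with the mass density replaced by $\epsilon+p$.

\subsection{Application to plane-symmetric flows}

Take any equation of state, any smooth periodic profile $s_{\rm in}(\xi)$, and $a(0)=1$. Determine $a(t)$ and $P(t)$ as above, and let the fluid element $\xi$ move according to
\begin{equation}
x^1(t,\xi)=x^1(t,0)+\frac1{a^3}\int_0^\xi\frac{n(P(0),s_{\rm in}(\xi'))}{n(P(t),s_{\rm in}(\xi'))}\,d\xi' .
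\end{equation}
By (\ref{cell}) this is a diffeomorphism of the circle, and it solves the first line of (\ref{N}). The condition $\av{w\bu}=0$ fixes $\dot x^1(t,0)$. Then (\ref{mom}) determines a periodic $\Pi$, since its other terms have zero mean. These solutions have arbitrary amplitude, and they exist as long as the solution of the Friedmann equations does.

\subsection{Application to radiation and baryons}

For tightly coupled radiation and baryons we have $\epsilon=\rho+3p$. We may take $n=p^{3/4}$ and $\rho=sn$, so that $s$ measures the ratio of baryons to photons and $K=4p/3$. The first line of (\ref{N}) gives $P\propto a^{-4}$ and $\nabla\cdot\bu=0$. In conformal time $\eta$, with $\mathcal H=aH$, $\bu_c=a\bu$ and $D_\eta=\partial_\eta+\bu_c\cdot\nabla$, the system becomes
\begin{equation}
\left\{\begin{array}{l}
D_\eta(a^3\rho)=0,\qquad\nabla\cdot\bu_c=0,\\[2mm]
(\rho+4P)(D_\eta\bu_c+\nabla\Phi)+\mathcal H\rho\,\bu_c+\nabla\Pi=0,\\[2mm]
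\Delta\Phi=4\pi Ga^2(\rho-\av\rho).
\end{array}\right.
\end{equation}
At an instant when the fluid is at rest, we find $\partial_\eta\,{\rm curl}\,[(\rho+4P)\bu_c]=-\nabla\rho\times\nabla\Phi$. This buoyancy effect is quadratic in the contrast, so linear theory misses it.

For $\rho=0$ we obtain the incompressible Euler equations, which are known to be a formal limit of conformal fluids without gravity \cite{FO}. Theorem~\ref{main} shows that every smooth periodic incompressible Euler flow with zero mean is a limit of exact radiation-filled universes.

\section{Perturbations of all orders}\label{sec:formal}

We now fix a solution of (\ref{N})--(\ref{Fr}) and give its fluid variables the subscript $0$. Together with $b=\hat g$ and (\ref{f0}), it defines a solution $\bz^{(0)}$ of (\ref{L1}), (\ref{L2}) and (\ref{L3}). We look for a formal series $\bz=\sum_r\lambda^{2r}\bz^{(r)}$ that solves (\ref{fluid}) and (\ref{reduced}). The coefficient of $\lambda^{2r}$, for $r\ge1$, is an equation
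\begin{equation}\label{hier}
\mathcal L\bz^{(r)}=F^{(r)},
\end{equation}
where $\mathcal L$ is the linearization of (\ref{L1}), (\ref{L2}) and (\ref{L3}) at $\bz^{(0)}$. The source $F^{(r)}$ is smooth and is determined by $\bz^{(0)},\dots,\bz^{(r-1)}$.

\subsection{The linearized classical equations}

\begin{lemma}\label{linear}
For every smooth $F$, the equation $\mathcal L\bz'=F$ has a smooth solution on $[0,T]\times\T^3$. The initial values of $b'$, $\dot b'$, $P'$, $s'$ and $\av{\bu'}$ may be prescribed freely, and the initial value of $\bu'-\av{\bu'}$ does not depend on that of $\av{\bu'}$.
\end{lemma}

\noindent\emph{Proof.} Put $y=(b',\dot b',P')\in\R^{21}$ and $D_0=\partial_t+\bu_0\cdot\nabla$. We write $\mathcal B$ for any sum of a known smooth function and a term $\mathcal M(t)(y,s',\bu')$. Here $\mathcal M(t)$ is linear, depends smoothly on $t$, and is bounded from $\R^{21}\times H^m\times H^m$ to $H^m$ for every $m\ge1$.

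The mean of the linearized equation (\ref{L3}) gives $\ddot b'=\mathcal B$. Its remaining part determines first $f'_{00}$ and $f'_{ij}$, and then $f'_{0i}$, by inverting $\Delta$. In particular $\nabla f'_{00}=\mathcal B$. No other component of $f'$ appears in the fluid equations.

The linearization of (\ref{L1}) is $D_0s'=\mathcal B$ and $\dot P'/K_0+\nabla\cdot\bu'=h$, where $h$ is an affine function of $(y,s')$ with smooth coefficients. The second equation is equivalent to
\begin{equation}
\dot P'=\frac{\av h}{\av{K_0^{-1}}},\qquad \nabla\cdot\bu'=\ell\equiv h-\frac{\av h}{K_0\av{K_0^{-1}}},
\end{equation}
and $\av\ell=0$ identically. Thus $\dot y=\mathcal B$. Finally, the linearization of (\ref{L2}) has the form
\begin{equation}\label{linE}
D_0\bu'+\frac{\nabla\Pi'}{a^2w_0}=\mathcal B_u,
\end{equation}
with $\mathcal B_u$ of type $\mathcal B$.

Let $\dot\ell$ be the time derivative of $\ell$, computed with the equations for $y$ and $s'$. It has zero mean, and it is bounded in $H^{m-1}$ when $(s',\bu')$ is bounded in $H^m$ and $y$ is bounded. We define $\Pi'$ as the solution with zero mean of
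\begin{equation}\label{press}
\nabla\cdot\frac{\nabla\Pi'}{a^2w_0}=-\dot\ell+\nabla\cdot\big[\mathcal B_u-\ell\,\bu_0-\bu'\cdot\nabla\bu_0+(\nabla\cdot\bu_0)\bu'\big].
\end{equation}
By elliptic regularity $\nabla\Pi'=\mathcal B$. We are left with the closed system $\dot y=\mathcal B$, $D_0(s',\bu')=\mathcal B$. Integration along the flow of $\bu_0$ turns it into a linear Volterra equation whose kernel is bounded on each $H^m$. It therefore has a unique smooth solution on $[0,T]$ for any smooth data. We take $\bu'=\nabla\Delta^{-1}\ell+\av{\bu'}$ at $t=0$.

It remains to check that $d=\nabla\cdot\bu'-\ell$ vanishes. Take the divergence of (\ref{linE}), and use (\ref{press}) and the identity
\[
\nabla\cdot(\bu_0\cdot\nabla\bu')=\nabla\cdot\big[(\nabla\cdot\bu')\bu_0+\bu'\cdot\nabla\bu_0-(\nabla\cdot\bu_0)\bu'\big].
\]
This gives $\partial_td+\nabla\cdot(d\,\bu_0)=0$. Since $d=0$ initially, $d\equiv0$. $\square$

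\begin{remark}
The same elimination of the pressure turns (\ref{N}) itself into a transport system whose sources lose no derivatives. Its local Cauchy problem is thus of the same type as that of an inhomogeneous incompressible fluid \cite{Marsden}. We do not develop this point, since Theorem~\ref{main} starts from a given solution.
\end{remark}

\subsection{The gauge condition and the constraints}

Let $\mathcal E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}-\kappa T_{\mu\nu}$. For any solution of (\ref{fluid}) and (\ref{reduced}), exact or formal, the contracted Bianchi identity gives
\begin{equation}\label{bianchi}
\mathcal E_{\mu\nu}=V_{(\mu;\nu)}-\frac12g_{\mu\nu}V^\alpha{}_{;\alpha},\qquad g^{\alpha\beta}V_{\mu;\alpha\beta}+R_\mu{}^\nu V_\nu=0 .
\end{equation}

\begin{proposition}\label{approx}
There are fields $(g_*,p_*,\bv_*,s_*)$ of the form (\ref{ansatz}), with $\bz$ smooth in $(t,{\bf x},\lambda^2)$ and equal to $\bz^{(0)}$ at $\lambda=0$, for which $V_\mu$ and the residuals of (\ref{fluid}) and (\ref{reduced}) are negligible.
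\end{proposition}

\noindent\emph{Proof.} We solve (\ref{hier}) successively with Lemma~\ref{linear}, and choose the initial data so that
\begin{equation}\label{means}
\av{V_\mu}=0,\qquad \av{\mathcal E^0{}_\mu}=0\qquad\mbox{at }t=0
\end{equation}
to all orders. As before, the components $\mu=i$ are divided by $\lambda$. At order zero, (\ref{means}) follows from $b=\hat g$ and (\ref{Fr}).

At order $\lambda^{2r}$, each mean is a known number plus the linearization of its value at $\lambda=0$, applied to $\bz^{(r)}$. At $\lambda=0$ the field $f$ enters only linearly, through spatial derivatives with coefficients independent of ${\bf x}$. Hence it drops out of the means. Also, for a homogeneous metric, $G^0{}_i$ vanishes and $G^0{}_0$ depends only on $b$ and $\dot b_{ij}$. Take $b^{(r)}=0$, $\dot b^{(r)}_{ij}=0$ and $s^{(r)}=0$ at $t=0$. The linearized means of $V_0$, $V_i/\lambda$, $\mathcal E^0{}_0$ and $\mathcal E^0{}_i/\lambda$ are then
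\begin{equation}
-\frac12\dot b^{(r)}_{00},\qquad -\dot b^{(r)}_{0i},\qquad \kappa\Big\langle\frac{w_0}{K_0}\Big\rangle P^{(r)},\qquad -\kappa a^2\Big\langle w_0\bu^{(r)}+\Big(1+\frac{w_0}{K_0}\Big)P^{(r)}\bu_0\Big\rangle_i .
\end{equation}
Since $w_0$ and $K_0$ are positive, we obtain (\ref{means}) by choosing the initial values of $\dot b^{(r)}_{0\mu}$, $P^{(r)}$ and $\av{\bu^{(r)}}$, in this order.

We claim that the formal series $V_\mu$ vanishes. Otherwise, write $V=\lambda^jW+\lambda^{j+1}W_1+\lambda^{j+2}W_2+\dots$ with $W\not\equiv0$. The coefficients of the wave equation in (\ref{bianchi}) are power series in $\lambda$, with $g=\hat g+O(\lambda^2)$ and $\partial g=\partial\hat g+O(\lambda)$. At order $\lambda^{j-2}$ this equation reads $\Delta W=0$, so $W=W(t)$.

At order $\lambda^j$, the terms containing $W_1$ and $W_2$ are spatial derivatives with coefficients independent of ${\bf x}$. Taking the mean, we obtain a linear homogeneous equation
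\[
\ddot W=M_1(t)\dot W+M_0(t)W.
\]
The first condition in (\ref{means}) gives $W(0)=0$. By the first identity in (\ref{bianchi}), the coefficient of $\lambda^j$ in $\av{\mathcal E^0{}_\mu}$ at $t=0$ is then $-\frac12\dot W_\mu(0)$. Thus $\dot W(0)=0$ as well, and $W\equiv0$, a contradiction.

Finally, Borel's lemma provides a smooth function of $(t,{\bf x},\lambda^2)$ whose Taylor series is the one constructed. The residuals and $V_\mu$ are smooth in $\lambda$ and have zero Taylor series. They are therefore negligible. $\square$

\section{Exact solutions of Einstein's equations}\label{sec:exact}

\subsection{The evolution equations}

We suppress the indices $\mu\nu$, and put $\sk=\partial_tg$, $\sL_j=\partial_jg$ and $e^\mu_i=\partial U^\mu/\partial v^i$. The vectors $e_i$ span the space orthogonal to $U$. Contracting the last equation in (\ref{fluid}) with them, we can write (\ref{reduced}) and the last two equations in (\ref{fluid}) as
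\begin{equation}\label{first}
\left\{\begin{array}{l}
\partial_tg=\sk,\\[1mm]
-a^2\big(g^{00}\partial_t\sk+2g^{0j}\partial_j\sk+g^{ij}\partial_j\sL_i\big)=2a^2(S-Q),\\[1mm]
a^2g^{ij}(\partial_t\sL_j-\partial_j\sk)=0,\\[1mm]
K^{-1}U^\nu\partial_\nu p+e_j^\nu\partial_\nu v^j=F_p,\\[1mm]
w\,g_{\mu\nu}e_i^\mu e_j^\nu\,U^\alpha\partial_\alpha v^j+e_i^\nu\partial_\nu p=wF_i .
\end{array}\right.
\end{equation}
The functions $F_p$ and $F_i$ depend only on $(g,\sk,\sL,\bv)$, and the relation $\sL_j=\partial_jg$ is preserved in time. For $Y=(g,\sk,\sL,p,\bv)$ we thus have
\begin{equation}\label{sym}
A^0\partial_tY+\frac1\lambda A^j\nabla_jY=F,\qquad \partial_ts+\frac1\lambda\bv\cdot\nabla s=0,
\end{equation}
where $A^\mu$ and $F$ are smooth functions of $(t,Y,s)$, and the matrices $A^\mu$ are symmetric.

Let $Y_0(t)=(\hat g,\partial_t\hat g,0,P_0,0)$. The approximate solution satisfies $Y_*=Y_0+O(\lambda)$ and $s_*=s_0+O(\lambda^2)$. At $Y=Y_0$ we have $U^\mu=\delta^\mu_0$, $e_i^\mu=\delta_i^\mu$ and $F_i=0$. Three properties at $Y=Y_0$ can then be read from (\ref{first}):
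\begin{enumerate}
\item[(a)] The matrix $A^0$ is positive definite.
\item[(b)] $A^j=C^j$ is independent of $t$ and $s$, and $C^j\nabla_jY=(0,-\nabla\cdot\sL,-\nabla\sk,\nabla\cdot\bv,\nabla p)$.
\item[(c)] The vector $B(t,s)\equiv\partial_s(F-A^0\partial_tY_0)$ has non-zero components only in the rows of $\sk$ and $p$. We call them $B_\sk$ and $B_p$.
\end{enumerate}

We use the standard local theory of symmetric hyperbolic systems \cite{Taylor}. Smooth data on $\T^3$ have a unique smooth solution. This solution can be continued as long as its $C^1$ norm stays bounded and its values stay in a compact set on which the coefficients are smooth and $A^0$ is positive.

\subsection{The error estimate}

\begin{proposition}\label{stab}
Suppose that the initial data for (\ref{sym}) differ negligibly from those of $(Y_*,s_*)$. Then, for small $\lambda$, the solution exists on $[0,T]$, and $Y-Y_*$ and $s-s_*$ are negligible.
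\end{proposition}

\noindent\emph{Proof.} Put $X=Y-Y_*$ and $\sigma=\lambda(s-s_*)$. We measure these errors with the scaled derivatives $\sd=(\lambda\partial_t,\lambda\nabla)$. For a multi-index $I$ we write $X_I=\sd^IX$ and $\sigma_I=\sd^I\sigma$. Fix $m\ge5$ and $M\ge7$, and define
\begin{equation}
E(t)^2=\sum_{|I|\le m}\big(\|X_I\|^2+\|\sigma_I\|^2\big),
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\T^3)$. The value $E(0)$ is negligible, because computing a time derivative from (\ref{sym}) costs only a finite power of $\lambda$.

We work on the maximal time interval on which $E\le\lambda^6$. Constants may depend on $m$ and $M$ but not on $\lambda$. The symbol $\mathcal R$ denotes any term with $\|\mathcal R\|\le C(E+\lambda^M)$. The embedding $H^2\subset L^\infty$ gives
\begin{equation}\label{sob}
|\sd^IX|+|\sd^I(s-s_*)|\le C\lambda^{-3}E\le C\lambda^3,\qquad |I|\le m-2 .
\end{equation}
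By (a), (b) and (\ref{sob}), the matrix $A^0$ is uniformly positive, and
\begin{equation}\label{coef}
|\partial_tA^0|+\lambda^{-1}|\nabla A^j|+\lambda^{-1}|A^j-C^j|+|\bu|+|\nabla\bu|\le C,\qquad \bu\equiv\bv/\lambda .
\end{equation}

\medskip
\emph{Step 1: the equations for the error.} Consider
\[
\mathcal F(Y,s)=F(t,Y,s)-A^0(t,Y,s)\partial_tY_*-\lambda^{-1}A^j(t,Y,s)\nabla_jY_* .
\]
Since $\nabla Y_*=O(\lambda)$, this function and all its derivatives are bounded uniformly in $\lambda$. Up to negligible terms,
\begin{equation}\label{err}
A^0\partial_tX+\frac1\lambda A^j\nabla_jX=\mathcal F(Y,s)-\mathcal F(Y_*,s_*),\qquad \partial_t\sigma+\bu\cdot\nabla\sigma=-(\bv-\bv_*)\cdot\nabla s_* .
\end{equation}
By (b) and (c), $\partial_s\mathcal F(Y_*,s_*)=B+O(\lambda)$, where from now on $B=B(t,s_0)$. Hence the first right-hand side is the sum of $\lambda^{-1}B\sigma$, linear terms in $(X,\sigma)$ with bounded coefficients, and terms quadratic in $(X,s-s_*)$.

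We apply $\sd^I$, with $|I|\le m$, after writing $\partial_t=\lambda^{-1}(\lambda\partial_t)$ and $\lambda^{-1}\nabla=\lambda^{-2}(\lambda\nabla)$. On the approximate solution, and for $|I'|\ge1$, we have
\[
\sd^{I'}A^0=O(\lambda),\qquad \sd^{I'}A^j=O(\lambda^2),\qquad \sd^{I'}\bv_*=O(\lambda^2),\qquad \sd^{I'}B=O(\lambda).
\]
These factors cancel the negative powers of $\lambda$. All the commutators that are linear in the error are therefore of type $\mathcal R$.

Each of the remaining terms contains at least two errors and a prefactor at most $C\lambda^{-2}$. Its error factors carry at most $m$ derivatives each, and at most $m+1$ in total. We estimate the factor of highest order in $L^2$ and the others by (\ref{sob}). The result is at most $C\lambda^{-2}(\lambda^{-1}E)(\lambda^{-3}E)\le CE$. Consequently
\begin{equation}\label{errI}
A^0\partial_tX_I+\frac1\lambda A^j\nabla_jX_I=\frac1\lambda B\sigma_I+\mathcal R,\qquad \partial_t\sigma_I+\bu\cdot\nabla\sigma_I=\mathcal R .
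\end{equation}
The second equation and (\ref{coef}) imply
\begin{equation}\label{neg}
\|\partial_t\sigma_I\|_{H^{-1}}\le C(E+\lambda^M).
\end{equation}

\medskip
\emph{Step 2: the mean of the singular source.} We claim that
\begin{equation}\label{meanB}
\lambda^{-1}|\av{B\sigma_I}|\le C(E+\lambda^M).
\end{equation}
If $I\ne0$, then $\sigma_I$ is $\lambda\nabla_j\sigma_{I'}$ or $\lambda\partial_t\sigma_{I'}$ with $|I'|<m$. In both cases $\|\sigma_I\|_{H^{-1}}\le C\lambda(E+\lambda^M)$, by (\ref{neg}), and (\ref{meanB}) follows.

For $I=0$ we use the conservation laws (\ref{casimir}). Let $J(Y,s)=\sqrt{-g}\,n(p,s)U^0$. For every $\chi$, the mean $\av{J(Y,s)\chi(s)}$ is constant in time. For the approximate solution it is constant up to negligible terms, uniformly for $\chi$ in a bounded subset of $C^1$. Since the initial data differ negligibly,
\begin{equation}\label{cas2}
\big|\av{J(Y,s)\chi(s)-J(Y_*,s_*)\chi(s_*)}\big|\le C\lambda^M .
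\end{equation}
Fix a time $\tau$, a value $s_1$ in the range of $s_0$, and a component $B_A$ of $B$. Choose
\begin{equation}
\chi(s)=\frac1{a^3(\tau)\,n(P_0(\tau),s)}\int_{s_1}^sB_A(\tau,s')\,ds' .
\end{equation}
These functions are bounded in $C^2$ near the range of $s_0$, uniformly in $\tau\in[0,T]$. At $t=\tau$ we have $\partial_s(J\chi)(Y_*,s_*)=B_A(\tau,s_0)+O(\lambda)$. Taylor's formula in (\ref{cas2}) then gives
\[
|\av{B_A(s-s_*)}|\le C\big(\|X\|+\lambda\|s-s_*\|+\|s-s_*\|^2+\lambda^M\big)\le C(E+\lambda^{-2}E^2+\lambda^M).
\]
This proves (\ref{meanB}) for $I=0$.

\medskip
\emph{Step 3: the rest of the singular source.} Let $\Delta^{-1}$ act on the part of a function with zero mean, and define
\begin{equation}
\mathcal G\sigma=\big(0,\;0,\;-\nabla\Delta^{-1}(B_\sk\sigma),\;0,\;\nabla\Delta^{-1}(B_p\sigma)\big).
\end{equation}
The third entry is the Newtonian field of the entropy error. The last one is the potential flow that keeps this error in pressure equilibrium. By (b) and (c),
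\[
C^j\nabla_j\mathcal G\sigma=B\sigma-\av{B\sigma}.
\]
Hence $Z_I=X_I-\mathcal G\sigma_I$ satisfies
\begin{equation}\label{Z}
A^0\partial_tZ_I+\frac1\lambda A^j\nabla_jZ_I=\frac1\lambda\av{B\sigma_I}-A^0\partial_t(\mathcal G\sigma_I)-\frac1\lambda(A^j-C^j)\nabla_j\mathcal G\sigma_I+\mathcal R .
\end{equation}
The operator $\nabla\Delta^{-1}$ is bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$. By (\ref{meanB}), (\ref{neg}) and (\ref{coef}), in this order, the first three terms on the right of (\ref{Z}) are of type $\mathcal R$.

\medskip
\emph{Step 4: the energy.} The quantity
\[
\tilde E^2=\sum_{|I|\le m}\big(\av{Z_I\cdot A^0Z_I}+\|\sigma_I\|^2\big)
\]
is equivalent to $E^2$, uniformly in $\lambda$. We multiply (\ref{Z}) by $Z_I$ and the second equation in (\ref{errI}) by $\sigma_I$, and integrate by parts. The symmetry of $A^\mu$ and (\ref{coef}) give
\begin{equation}
\frac d{dt}\tilde E^2\le C(\tilde E^2+\lambda^{2M})\quad\Longrightarrow\quad E(t)\le C\lambda^M .
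\end{equation}
For small $\lambda$ this improves the assumption $E\le\lambda^6$. By (\ref{sob}) and the continuation criterion, the solution exists on $[0,T]$ and the estimate holds there.

Finally, (\ref{sob}) bounds the $C^k$ norms of $X$ and $s-s_*$ by $C\lambda^{M-k-3}$ for $k\le m-2$. The solution does not depend on $m$ and $M$, which are arbitrary. The errors are therefore negligible. $\square$

\subsection{The initial data and the proof of the theorem}

By Proposition~\ref{approx} and (\ref{reduced}), both $V_\mu$ and $\mathcal E_{\mu\nu}$ are negligible for the approximate solution. At $t=0$ we keep its values of $g$, $\partial_tg_{ij}$ and $s$.

The gauge condition $V_\mu=0$ is an affine equation for $\partial_tg_{0\mu}$ with a uniformly invertible matrix. We satisfy it exactly by a negligible change of $\partial_tg_{0\mu}$.

The components $G^0{}_\mu$ contain no second time derivatives, so they are now fixed. We regard the constraints $\kappa T^0{}_\mu=G^0{}_\mu+\Lambda\delta^0_\mu$ as four algebraic equations for $(p,\bv)$. At $g=\hat g$ and $\bv=0$, the Jacobian matrix of $(p,\bv)\mapsto T^0{}_\mu$ is diagonal, with entries $-w/K$ and $a^2w$. By the implicit function theorem, the constraints have a smooth solution that differs negligibly from $(p_*,\bv_*)$.

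Proposition~\ref{stab} gives a solution of (\ref{fluid}) and (\ref{reduced}) on $[0,T]$ with these data. At $t=0$ we have $V_\mu=0$, and the first identity in (\ref{bianchi}) reduces to $\frac12g^{00}\partial_tV_\mu=\mathcal E^0{}_\mu=0$. The wave equation in (\ref{bianchi}) then implies $V_\mu\equiv0$. Thus the solution satisfies Einstein's equations.

It differs negligibly from the fields of Proposition~\ref{approx}, so it has the same asymptotic expansion. The first terms of this expansion are (\ref{result}), with $c_{00}=b^{(1)}_{00}$, $c_{ij}=b^{(1)}_{ij}$ and $c_p=P^{(1)}$. This proves Theorem~\ref{main}. $\square$

\section{Conclusions}

We have shown that the conservation, Euler and Poisson equations with relativistic pressure are a limit of General Relativity at the level of exact solutions. The result holds for every fixed equation of state with positive speed of sound, with vorticity and with any density contrast, and on every compact time interval on which the classical solution is smooth. It extends the first-order agreement found in \cite{Haro} to all orders in the amplitude on subhorizon scales. It also gives a counterpart of the all-order Newtonian limit of \cite{Oliynyk10} in which the pressure is relativistic.

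The Newtonian derivation of the Friedmann equations survives in the presence of these inhomogeneities. The Lagrangian keeps its form, with the energy density replaced by its mean. This mean is fixed by the first law of thermodynamics and by the distribution of the entropy among the particles, and it does not depend on the flow.

The theorem has definite limits. The solutions are periodic, and their initial data are prepared so that no free sound waves or gravitational waves are excited. The constants are not claimed to be uniform as the speed of sound tends to zero or as $T$ tends to infinity. For inhomogeneities comparable in size to the Hubble radius, we add nothing to the first-order result of \cite{Haro}.

\end{document}
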